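\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}{Lemma}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\h{{\rm h}}
\def\cE{\mathcal E}
\def\cD{\mathcal D}
\def\cB{\mathcal B}
\def\jy{\langle y\rangle}
\def\dive{\mathop{\rm div}\nolimits}

\begin{document}

\title[A monotonicity formula for the Navier-Stokes equations]{A monotonicity formula and Serrin's condition on one velocity component for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a monotonicity formula for the scaled kinetic energy of solutions of the three-dimensional Navier-Stokes equations. Its error terms involve one velocity component only. We deduce that Serrin's condition on this component prevents blow up, provided the same component satisfies a scaling invariant H\"older condition in time. Near the endpoint $L^\infty_t(L^3)$, a weak Serrin bound of any size, with the same H\"older condition, forces a type~I bound on the whole solution. The one-component Serrin problem with no condition in time remains open.
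\end{abstract}

\maketitle

\noindent{\sl Keywords:} Navier-Stokes equations, one-component criteria, monotonicity formula.

\noindent{\sl AMS Subject Classification:} 35Q30, 76D03.

\section{Introduction}

We study what a single component of the velocity can tell about a singularity of
$$
(NS)\qquad \partial_tv+\dive(v\otimes v)-\Delta v+\nabla P=0,\qquad \dive v=0,\qquad v|_{t=0}=v_0
$$
in $\R^3$. Throughout, $v_0$ is in $H^1$, $v$ is the maximal solution in $C([0,T^\star[;H^1)$, and $P=(-\Delta)^{-1}\partial_i\partial_j(v^iv^j)$. The norm $\|v(t)\|_{L^2}$ does not increase, and the system is invariant under $v\mapsto\lambda v(\lambda^2t,\lambda x)$.

If $T^\star$ is finite, then $v$ is not in $L^q(]0,T^\star[;L^p)$ when
\begin{equation}\label{pq}
\frac2q+\frac3p=1,\qquad 3\le p\le\infty .
\end{equation}
This is the Ladyzhenskaya-Prodi-Serrin criterion; the case $p=3$ is due to L.~Escauriaza, G.~Seregin and V.~\v Sver\'ak \cite{ESS}. Does it hold for one component, say $v^3$? The question goes back to J.~Neustupa and P.~Penel \cite{NP}. J.-Y.~Chemin, I.~Gallagher and P.~Zhang \cite{CGZ} single out the case $q=\infty$. The known partial answers are of three kinds.

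The first kind uses space derivatives. The component $v^3$ cannot belong to $L^q(\dot H^{\frac12+\frac2q})$ for $2\le q<\infty$, see \cite{CZ,CZZ,CGZ,HLLZ}. Besov versions are given in \cite{LYZ,GXZ}.

The second kind loses summability. D.~Chae and J.~Wolf \cite{CW} treat $2/q+3/p<1$. W.~Wang, D.~Wu and Z.~Zhang \cite{WWZ} reach the line \eqref{pq} with the Lorentz space $L^{q,1}$ in time.

The third kind assumes a bound on the whole solution. I.~Kukavica, W.~Rusin and M.~Ziane \cite{KRZ} show that a point is regular if $v^3$ is small there in terms of the local energy; see also \cite{KN}. By their theorem, the problem for $q<\infty$ amounts to proving the type~I bound
\begin{equation}\label{typeI}
\sup_{t<T^\star}\ \sup_{x\in\R^3,\,R>0}\ \frac1R\int_{B(x,R)}|v(t,x')|^2dx'<\infty .
\end{equation}

We prove \eqref{typeI} when $v^3$ is measured in time as well as in space. For $s>0$ we set $\|f\|_{\dot B^{-s}_{\infty,\infty}}=\sup_{\tau>0}\tau^{s/2}\|e^{\tau\Delta}f\|_{L^\infty}$. Our two hypotheses are scaling invariant:
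\begin{gather}
\|v^3\|_{L^{q,\infty}(]0,T^\star[;L^{p,\infty})}\le K,\label{S}\\
\|\partial_3v^3(t)-\partial_3v^3(t')\|_{\dot B^{-2-2\sigma}_{\infty,\infty}}\le K|t-t'|^\sigma\quad\hbox{for }t,t'\in\,]0,T^\star[\,.\label{T}
\end{gather}
When $q=\infty$, $L^{q,\infty}$ means $L^\infty$.

\begin{theo}\label{th1}
There is an absolute constant $\kappa>0$ with the following property. Let $(p,q)$ satisfy \eqref{pq} with $1/\kappa\le q\le\infty$, and let $1-\kappa\le\sigma\le1$. If $T^\star$ is finite and \eqref{S}, \eqref{T} hold for some $K$, then \eqref{typeI} holds.
\end{theo}

The constant $K$ need not be small. In particular \eqref{S} holds when $v^3$ is bounded in $L^3$ or in $\dot H^{\frac12}$, which is the setting of \cite{CGZ}. Theorem~\ref{th1} gives the following criterion with the exact Serrin norm.

\begin{theo}\label{th2}
Let $(p,q)$ satisfy \eqref{pq} with $p>3$, let $1-\kappa\le\sigma\le1$, and assume that $T^\star$ is finite. Suppose that, for some $K$, one of the following conditions holds:
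\begin{itemize}
\item[(i)] $q\ge1/\kappa$ and \eqref{T} is satisfied;
\item[(ii)] $\|v^3(t)-v^3(t')\|_{L^r}\le K|t-t'|^\sigma$ on $]0,T^\star[$, where $r=3/(1+2\sigma)$.
\end{itemize}
Then
$$
\int_0^{T^\star}\|v^3(t)\|_{L^p}^q\,dt=\infty .
$$
\end{theo}

Case (ii) covers every Serrin pair with $p>3$. Case (i), with $\sigma=1-1/q$, says that for $p$ close to $3$ there is no blow up as long as $v^3\in L^q(L^p)$ and $\partial_tv^3\in L^q(\dot W^{-2,p})$. For a wider range of $p$ we obtain this last statement with Lorentz index $q/2$.

\begin{theo}\label{th3}
Let $(p,q)$ satisfy \eqref{pq} with $3<p<6$, and assume that $T^\star$ is finite. Then the function
$$
t\longmapsto\|v^3(t)\|_{L^{p,\infty}}+\|\partial_t\partial_3v^3(t)\|_{\dot B^{-4+2/q}_{\infty,\infty}}
$$
does not belong to $L^{q,q/2}(]0,T^\star[)$.
\end{theo}

These results fall short of the one-component Serrin problem, because we cannot remove the hypothesis in time. For the same reason they do not contain those of \cite{CW,WWZ}. The constant $\kappa$ is also very small: our proof, which we have not optimized, gives $\kappa=1/20000$. What is gained is a criterion with no positive space derivative, no loss of summability in Theorem~\ref{th2}, and no assumption on $v^1$, $v^2$ or $P$.

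A formal computation suggests why Theorem~\ref{th1} stops at a type~I bound. Consider a discretely self-similar singularity at the origin whose trace at time $T^\star$ is horizontal. Outside its core it would satisfy $v^3=O((T^\star-t)|x|^{-3})$, so that $v^3$ would stay bounded in $L^3$. It is not known whether such singularities exist.

The main tool is the monotonicity formula \eqref{identity}. Up to terms that contain $v^3$, the scaled energy increases with the radius. The increase is a nonnegative quantity which sees all of the horizontal velocity, except on the vertical axis and on the horizontal rays through the center. Concentration near these sets costs dissipation, and this cost pays for the errors. The formula is of the same nature as the one for stationary varifolds \cite{Al}. The use of the sign of $v\otimes v$ through special test fields comes from the pressure identities of G.~Seregin and V.~\v Sver\'ak \cite{SS} and from the Liouville theorems of D.~Chae \cite{Ch}. To control the horizontal rays we use the one-dimensional backward heat kernel as a weight, an idea of \cite{CW}.

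Section~\ref{sec2} derives the three theorems from three lemmas. Section~\ref{sec3} proves the lemmas. The appendix contains an interpolation inequality.

\section{Proof of the theorems}\label{sec2}

We may move the initial time forward. We therefore assume that $v$ is in $C^1([0,T^\star[;H^k)$ for all $k$. We write $y=(y_\h,y_3)$, $y_\h^\perp=(-y_2,y_1)$ and $\jy^2=1+|y|^2$. The constants $c$, $C$ and those implicit in $\lesssim$ depend at most on $p$ and $\sigma$.

Given $(t,x,R)$, we put $u(y)=Rv(t,x+Ry)$ and $P_u(y)=R^2P(t,x+Ry)$. We then define five functions of $(t,x,R)$:
\begin{gather*}
E=\int\frac{|u|^2}{\jy^2}\,dy,\quad D=\int\frac{|\nabla u|^2}{\jy^2}\,dy,\quad N=\int\frac{|u^3|^2}{\jy^2}\,dy,\quad F=\int\frac{(y_\h\cdot u^\h)^2}{\jy^6}\,dy,\\
Q=\int\Bigl(\frac{(y_\h^\perp\cdot u^\h)^2}{\jy^4}+\frac{y_3^2\,(y_\h\cdot u^\h)^2}{\jy^6}\Bigr)dy .
\end{gather*}
Both $N$ and $F$ are at most $E$, and
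\begin{equation}\label{easy}
\frac1{2R}\int_{B(x,R)}|v|^2\le E\lesssim\|v(t)\|_{L^3}^2 .
\end{equation}
Recall that $\int_S|f|^2\lesssim|S|^{1-2/p}\|f\|^2_{L^{p,\infty}}$. If $q>4$, then $3(1-2/p)=1+4/q<2$. Summing over dyadic annuli then gives
\begin{equation}\label{Nbound}
N\lesssim R^{4/q}\|v^3(t)\|_{L^{p,\infty}}^2 .
\end{equation}

The first lemma describes how $E$ depends on the radius.

\begin{lemme}\label{lem1}
For each $x$ there is a $C^1$ function $\Pi(t,R)$ such that
$$
R\partial_RE\ge2Q-C(N+N^{1/2})-\partial_t\Pi .
$$
Moreover, for $1/2<\sigma\le1$ and $k=0,1$,
$$
\bigl|(R\partial_R)^k\bigl(\Pi(t,R)-\Pi(t',R)\bigr)\bigr|\lesssim R^{2-2\sigma}\|\partial_3v^3(t)-\partial_3v^3(t')\|_{\dot B^{-2-2\sigma}_{\infty,\infty}} .
$$
\end{lemme}

The second one describes how $E$ depends on time, and gives the cost of concentration.

\begin{lemme}\label{lem2}
Let $M\ge1$, and assume that $E(t,\cdot,\cdot)\le M$ at some time $t$. Then at that time, for all $x$ and $R$,
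\begin{gather}
\int\jy^{-2}(|u|^4+P_u^2)\,dy\lesssim M(D+M),\label{L4}\\
R^2\partial_tE+D\le CM(1+N+F).\label{dtE}
\end{gather}
For all $\Lambda$ larger than an absolute constant, we also have
\begin{equation}\label{cost}
E\le\frac M4+CN+C\Lambda\bigl(Q+\Lambda^{-2}D\bigr).
\end{equation}
\end{lemme}

Let us now make the computation common to Theorems~\ref{th1} and~\ref{th3}. Fix $T<T^\star$, and let $M$ be the supremum of $E$ over $t\le T$ and all $x$, $R$. It is finite by \eqref{easy}. We must bound it independently of $T$, so we may assume that it is large. Choose $(t_0,x,R_0)$ with $E(t_0,x,R_0)\ge9M/10$. For a parameter $\Lambda\ge\sqrt M$ and $0\le t\le t_0$, set
$$
\tau_0=\frac{R_0^2}{\Lambda^2},\qquad\tau=\tau_0+t_0-t,\qquad R(t)=\Lambda\sqrt\tau,\qquad e(t)=E(t,x,R(t)).
$$
Then $\tau e'=\Lambda^{-2}R^2\partial_tE-\frac12R\partial_RE$. By Lemma~\ref{lem1} and \eqref{dtE}, for some $C_1\ge1$,
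$$
\tau e'\le-Q-\Lambda^{-2}D+C_1\frac M{\Lambda^2}(1+F)+C(N+N^{1/2})+\frac12\partial_t\Pi .
$$
Suppose that we have found a number $\delta$ such that, at all times $t\le T$,
\begin{equation}\label{delta}
C_1\frac M{\Lambda^2}(1+F)\le\frac Q2+\delta .
\end{equation}
Then \eqref{cost} gives, with $\lambda=c/\Lambda$,
$$
\tau e'+\lambda\Bigl(e-\frac M4\Bigr)\le\delta+C(N+N^{1/2})+\frac12\partial_t\Pi .
$$
We multiply by $g=\tau^{-1}(\tau_0/\tau)^\lambda$. The left-hand side becomes the derivative of $(\tau_0/\tau)^\lambda(e-M/4)$.

To integrate the right-hand side, let $\tau_j=2^j\tau_0$ for $j\ge0$, and let $I_j$ be the set of $t\in[0,t_0]$ with $\tau_j\le\tau\le2\tau_j$. Its length is at most $\tau_j$. Put
$$
\varepsilon_j^2=\tau_j^{\frac2q-1}\!\int_{I_j}\!\|v^3\|^2_{L^{p,\infty}}dt,\qquad
\beta_j=\tau_j^{-\sigma}\!\sup_{t,t'\in I_j}\|\partial_3v^3(t)-\partial_3v^3(t')\|_{\dot B^{-2-2\sigma}_{\infty,\infty}} .
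$$
On $I_j$ we have $g+\tau_j|g'|\lesssim2^{-j\lambda}/\tau_j$. By \eqref{Nbound} and the Cauchy-Schwarz inequality,
$$
\int_{I_j}g\,(N+N^{1/2})\,dt\lesssim2^{-j\lambda}\bigl(\Lambda^{4/q}\varepsilon_j^2+\Lambda^{2/q}\varepsilon_j\bigr).
$$
For the last term, pick $t_j\in I_j$ and let $\Pi_j(t,R)=\Pi(t,R)-\Pi(t_j,R)$. Then
$$
(\partial_t\Pi)(t,R(t))=\frac d{dt}\bigl[\Pi_j(t,R(t))\bigr]+\frac1{2\tau}(R\partial_R\Pi_j)(t,R(t)).
$$
By Lemma~\ref{lem1}, $|\Pi_j|+|R\partial_R\Pi_j|\lesssim\Lambda^{2-2\sigma}\tau_j\beta_j$ on $I_j$. An integration by parts gives $|\int_{I_j}g\,\partial_t\Pi\,dt|\lesssim2^{-j\lambda}\Lambda^{2-2\sigma}\beta_j$. Finally $\int g\,dt\le1/\lambda$ and $e(0)\lesssim\|v_0\|_{L^3}^2$. We have proved that \eqref{delta} implies
\begin{equation}\label{main}
M\lesssim\|v_0\|_{L^3}^2+\Lambda\delta+\sum_{j\ge0}2^{-jc/\Lambda}\bigl(\Lambda^{4/q}\varepsilon_j^2+\Lambda^{2/q}\varepsilon_j+\Lambda^{2-2\sigma}\beta_j\bigr).
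\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
The quantity $Q$ controls $F$ except near the plane $y_3=0$. The third lemma deals with that region. The bound $E\le M$ alone would give it with $\gamma=0$.

\begin{lemme}\label{lem3}
Let $\gamma=1/1000$. Assume \eqref{S} with $3\le p\le3.01$. There is a number $M_0$, depending only on $K$ and $\|v_0\|_{H^1}$, with the following property. If $T<T^\star$, $M\ge M_0$ and $E\le M$ for $t\le T$, then for all $t\le T$, $x\in\R^3$ and $s>0$,
$$
\frac1s\int_{|x_3'-x_3|\le s}\int_{|x'_\h-x_\h|\le s\sqrt M}|v(t,x')|^2dx'\lesssim M^{3/2-\gamma}.
$$
\end{lemme}

Take $\kappa=\gamma/20$, $\Lambda=M^{1-\gamma/4}$ and $\theta=\sqrt{2C_1M}/\Lambda$. Note that $\theta\sqrt M\ge1$. The part of $F$ where $|y_3|\ge\theta$ is at most $\theta^{-2}Q$. The remaining part is at most $\int_{|y_3|\le\theta}\langle y_\h\rangle^{-4}|u|^2dy$. We cover the plane by unit discs and apply Lemma~\ref{lem3} with $s=\theta R$. This gives
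$$
F\le\theta^{-2}Q+C\theta M^{3/2-\gamma}.
$$
Hence \eqref{delta} holds with $\delta=CM^{3-\gamma}\Lambda^{-3}$, and $\Lambda\delta=CM^{1-\gamma/2}$.

By \eqref{S} and \eqref{T}, $\varepsilon_j+\beta_j\lesssim K$. Both $4/q$ and $2-2\sigma$ are at most $4\kappa$. So \eqref{main} becomes
$$
M\lesssim\|v_0\|_{L^3}^2+M^{1-\gamma/2}+(1+K^2)M^{(1-\gamma/4)(1+\gamma/5)} .
$$
The exponents on the right are less than $1$. Thus $M$ is bounded independently of $T$, and \eqref{typeI} follows from \eqref{easy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Assume that $v^3$ is in $L^q(]0,T^\star[;L^p)$. We first show that $E$ is bounded. In case (i), this is what the proof of Theorem~\ref{th1} gives.

In case (ii), enlarge $K$ so that it bounds $\|v^3\|_{L^q(L^p)}$. Since $L^r\subset\dot B^{-1-2\sigma}_{\infty,\infty}$, condition \eqref{T} holds. Let $t\ge T^\star/2$ and $\mu>0$, and suppose that $\tau=(K/\mu)^2\le T^\star/2$. The mean of $v^3$ over $[t-\tau,t]$ has $L^p$ norm at most $K\tau^{-1/q}$. It differs from $v^3(t)$ by at most $K\tau^\sigma$ in $L^r$. By Chebyshev's inequality,
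$$
|\{|v^3(t)|>2\mu\}|\le2(K/\mu)^3 .
$$
For smaller $\mu$, the bound on $\|v(t)\|_{L^2}$ shows that this measure is also $O(\mu^{-3})$. Thus $v^3$ is bounded in $L^{3,\infty}$ on $[T^\star/2,T^\star[$, and the proof of Theorem~\ref{th1} applies with $q=\infty$.

So $E\le M$ on $[0,T^\star[$ for some $M\ge1$. Let $Z_\rho=[t_0-\rho^2,t_0]\times B(x_0,\rho)$ be a parabolic cylinder with $\rho^2\le t_0<T^\star$. We integrate \eqref{dtE} in time and use \eqref{L4}. This gives $\rho^{-1}\iint_{Z_\rho}(|v|^4+P^2)\lesssim M^3$. By H\"older's inequality,
$$
\frac1{\rho^2}\iint_{Z_\rho}(|v|^3+|P|^{3/2})\lesssim M^{9/4},\qquad
\frac1{\rho^2}\iint_{Z_\rho}|v^3|^3\lesssim M^{3/2}\Bigl(\frac1{\rho^3}\iint_{Z_\rho}|v^3|^2\Bigr)^{1/2}.
$$
As $q$ is finite, the last factor tends to $0$ with $\rho$, uniformly in $(t_0,x_0)$.

We now use Theorem~2.2 of \cite{KRZ}. It states that for all $M',\varepsilon_0>0$ there are $\varepsilon>0$ and $\vartheta\in\,]0,1[$ such that any suitable weak solution on $Z_\rho$ with
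$$
\rho^{-2}\iint_{Z_\rho}(|v|^3+|P|^{3/2})\le M'\quad\hbox{and}\quad\rho^{-2}\iint_{Z_\rho}|v^3|^3\le\varepsilon
$$
satisfies $(\vartheta\rho)^{-2}\iint_{Z_{\vartheta\rho}}(|v|^3+|P|^{3/2})\le\varepsilon_0$. If $\varepsilon_0$ is small enough, this implies $|v|\le C/(\vartheta\rho)$ on $Z_{\vartheta\rho/2}$, by \cite{CKN,Lin}. We fix $\rho$ small and let $(t_0,x_0)$ vary. It follows that $v$ is bounded up to $T^\star$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Call $a(t)$ and $b(t)$ the two terms in the statement, and assume that both are in $L^{q,q/2}$. Given $\eta\in\,]0,1[$, we move the initial time so that their norms are at most $\eta$.

Take $\sigma=1-1/q$, so that $\beta_j\le\tau_j^{1/q-1}\int_{I_j}b\,dt$. Let $f^*$ denote the decreasing rearrangement of $f$. For $m>1$ and $n\ge1$, Hardy's inequality gives
$$
\sum_j\Bigl(\tau_j^{1/m-1}\int_0^{\tau_j}f^*\Bigr)^n\le C_{m,n}\|f\|^n_{L^{m,n}} .
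$$
We apply it with $(f,m,n)=(a^2,q/2,q/4)$ and $(b,q,q/2)$, which is allowed since $q>4$. The sequences $(\varepsilon_j)$ and $(\beta_j)$ therefore have norm $\lesssim\eta$ in $\ell^{q/2}$. By H\"older's inequality, the sum in \eqref{main} is $\lesssim\Lambda\eta$.

Since $F\le M$, \eqref{delta} holds with $\delta=2C_1M^2/\Lambda^2$. With $\Lambda=C_0M$, \eqref{main} reads
$$
M\lesssim\|v_0\|_{L^3}^2+(C_0^{-1}+C_0\eta)M .
$$
We choose $C_0$ large and then $\eta$ small. This bounds $M$ independently of $T$. Moreover $\rho^{-3}\iint_{Z_\rho}|v^3|^2\lesssim\|a\|^2_{L^q([t_0-\rho^2,t_0])}$ tends to $0$ uniformly with $\rho$. The end of the previous proof now gives a contradiction.
\end{proof}

\section{Proof of the three lemmas}\label{sec3}

\begin{proof}[Proof of Lemma \ref{lem1}]
We start with Gaussian weights. Write $G=e^{-|y|^2}$, $z=y_3$ and $r=|y_\h|$. For $\rho>0$ let $u(y)=\rho v(t,x+\rho y)$ and $E_G(t,\rho)=\int G|u|^2dy$. Then
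$$
\rho\partial_\rho E_G=\int(2r^2+2z^2-1)\,G|u|^2dy .
$$
Consider the divergence free vector field
$$
X=(\nabla_\h\partial_3\Psi,-\Delta_\h\Psi)=\nabla\partial_3\Psi-(\Delta\Psi)e_3,\qquad\hbox{where }\Psi=\tfrac12zG=-\tfrac14\partial_3G .
$$
As $u$ is divergence free, $\int u\cdot X=-\int u^3\Delta\Psi$ and $\int u\cdot\Delta X=-\int u^3\Delta^2\Psi$. Testing the rescaled equation against $X$ thus gives
\begin{equation}\label{virial}
\int u\otimes u:\nabla X\,dy=\int u^3\Delta^2\Psi\,dy-\partial_t\Gamma,\qquad\Gamma(t,\rho)=\rho^2\int u^3\Delta\Psi\,dy .
\end{equation}
The integrand on the left equals
$$
\nabla_\h^2\partial_3\Psi:u^\h\otimes u^\h+u^3\,u^\h\cdot\nabla_\h(\partial_3^2-\Delta_\h)\Psi-(u^3)^2\Delta_\h\partial_3\Psi ,
$$
and a direct computation gives
$$
\nabla_\h^2\partial_3\Psi=(1-2z^2)(2y_\h\otimes y_\h-{\rm Id})G,\qquad\nabla_\h(\partial_3^2-\Delta_\h)\Psi=(4r^2-4z^2-2)\,zy_\h G .
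$$
We subtract \eqref{virial} from the expression of $\rho\partial_\rho E_G$ and use $r^2|u^\h|^2=(y_\h\cdot u^\h)^2+(y_\h^\perp\cdot u^\h)^2$. The result is the monotonicity formula
\begin{equation}\label{identity}
\begin{aligned}
\rho\partial_\rho E_G={}&\int G\bigl(2(y_\h^\perp\cdot u^\h)^2+4z^2(y_\h\cdot u^\h)^2\bigr)dy\\
&-\int G\,(4r^2-4z^2-2)\,z\,(y_\h\cdot u^\h)\,u^3\,dy\\
&+\int G\,(4r^2+6z^2-4r^2z^2-3)(u^3)^2dy+\int u^3\Delta^2\Psi\,dy-\partial_t\Gamma .
\end{aligned}
\end{equation}
The second line contains the factor $z\,(y_\h\cdot u^\h)$, whose square appears in the first. By Young's inequality,
\begin{equation}\label{gauss}
\rho\partial_\rho E_G\ge2Q_G-C(N_G+N_G^{1/2})-\partial_t\Gamma ,
\end{equation}
where $Q_G=\int G\bigl((y_\h^\perp\cdot u^\h)^2+z^2(y_\h\cdot u^\h)^2\bigr)dy$ and $N_G=\int G^{1/2}(u^3)^2dy$.

We now take $\rho=R\mu^{-1/2}$ and integrate \eqref{gauss} against the finite measure $d\nu=e^{-\mu}\mu^{-1/2}d\mu$ on $]0,\infty[$. Since $\int_0^\infty\mu^ke^{-\mu\jy^2}d\mu=k!\,\jy^{-2k-2}$, we find
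$$
\int E_G\,d\nu=E,\qquad\int Q_G\,d\nu\ge Q,\qquad\int N_G\,d\nu\le2N .
$$
This proves the first inequality of the lemma, with
$$
\Pi(t,R)=\int\bigl(\Gamma(t,R\mu^{-1/2})-\Gamma(0,R\mu^{-1/2})\bigr)d\nu(\mu).
$$
By \eqref{virial}, $\partial_t\Gamma$ and $\rho\partial_\rho\partial_t\Gamma$ are $O(\rho^{-1}\|v\|_{L^2}^2+\rho^{-1/2}\|v\|_{L^2})$. So this integral converges and $\Pi$ is $C^1$.

Finally, an integration by parts shows that
$$
\Gamma=\tfrac14\pi^{3/2}\rho^6\bigl(\Delta e^{\rho^2\Delta/4}\partial_3v^3\bigr)(t,x).
$$
We have $\|\Delta^ke^{\tau\Delta}f\|_{L^\infty}\lesssim\tau^{-k-1-\sigma}\|f\|_{\dot B^{-2-2\sigma}_{\infty,\infty}}$ for $k=1,2$. The second inequality of the lemma follows for $\Gamma$, with $\rho$ in place of $R$. It passes to $\Pi$ because $\int\mu^{\sigma-1}d\nu$ is finite when $\sigma>1/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
By \eqref{easy}, the integral of $|u|^2$ on any ball of radius $\rho$ is at most $2M\rho$. We apply Lemma~\ref{app} on unit cubes and sum, which gives $\int\jy^{-2}|u|^4\lesssim M(D+M)$. The weight $\jy^{-2}$ is in the Muckenhoupt class $A_2(\R^3)$, so the Riesz transforms are bounded on $L^2(\jy^{-2}dy)$, see \cite[Chapter V]{St}. This proves \eqref{L4}.

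Next we use the local energy identity
\begin{equation}\label{lei}
\partial_t|v|^2-\Delta|v|^2+2|\nabla v|^2+\dive\bigl((|v|^2+2P)v\bigr)=0 .
\end{equation}
Since $|\Delta\jy^{-2}|\lesssim\jy^{-2}$ and $\nabla\jy^{-2}=-2y\jy^{-4}$, it gives
$$
R^2\partial_tE+2D\le CM+2\int\jy^{-4}(|u|^2+2|P_u|)\,|y\cdot u|\,dy .
$$
By \eqref{L4}, the last term is at most $C\sqrt{M(D+M)}\sqrt{F+N}$. This is bounded by $D+M+CM(F+N)$, whence \eqref{dtE}.

For \eqref{cost}, let $\alpha=1/40$ and $S=\{\alpha\le|y|\le1/\alpha\}$. The ball $|y|\le\alpha$ contributes at most $2M\alpha$ to $E$. Summing over dyadic annuli, the region $|y|\ge1/\alpha$ contributes at most $8M\alpha$. Hence
$$
E\le\frac M4+CN+\int_S|u^\h|^2dy .
$$
Let $d(y)=\min(|y_\h|,|y_3|)$. On the larger shell $S'=\{\alpha/2\le|y|\le2/\alpha\}$, the integrand of $Q$ is at least $c\,d^2|u^\h|^2$. For small $\eta>0$, the translation by $3\eta(1,0,1)$ maps $S\cap\{d\le\eta\}$ into $S'\cap\{d\ge\eta\}$, along segments contained in $S'$. Therefore
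$$
\int_S|u^\h|^2\lesssim\int_{S'\cap\{d\ge\eta\}}|u^\h|^2+\eta^2\int_{S'}|\nabla u|^2\lesssim\eta^{-2}Q+\eta^2D .
$$
It remains to take $\eta=\Lambda^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
The idea is that energy lying in a thin layer can hardly leave it or enter it, and that gathering it within the layer requires dissipation. Set $A=M^{11/20}$, $\ell=\log M$ and $H=|v|^2+2|P|$. For $s,\rho>0$ define
$$
\Phi_s(z)=\frac{e^{-z^2/4s^2}}{\sqrt{4\pi}\,s},\qquad W_{s,\rho}(x')=\Phi_s(x_3'-x_3)\,e^{-\langle(x'_\h-x_\h)/\rho\rangle},
$$
and $\cE(t,x,s,\rho)=\int W_{s,\rho}|v(t)|^2dx'$. We have
\begin{equation}\label{trivial}
\cE\le\|v(t)\|_{H^1}^2,\qquad\hbox{and}\qquad\cE\lesssim\frac\rho s\,E(t,x,\rho)\le\frac{M\rho}s\quad\hbox{if }\rho\ge s .
\end{equation}
The first bound is the trace inequality on horizontal planes.

Let $\cE_*$ be the supremum of $\cE(t,x,s,As)$ over $t\le T$ and all $x$, $s$. It is finite, and it is enough to prove that $\cE_*\le M^{3/2-\gamma}$. We assume the contrary. The numbers $K$, $M$ and $\cE_*$ are scaling invariant, so any estimate proved at scale $s=1$ holds at all scales.

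\smallskip
{\it Step 1: estimates on boxes.} A box is a set $\cB=I\times B$, where $I\subset[0,T]$ is an interval of length at most $1$ and $B$ is a translate of $\{|x_\h|\le A,\ |x_3|\le1\}$. We have $\int_B|v|^2\lesssim\cE_*$ at all times. Let $\cD_*$ be the supremum of $\iint_\cB|\nabla v|^2$ over all boxes, which is finite, and let $Y=\cD_*+\ell\cE_*$. We claim that
\begin{equation}\label{box}
\iint_\cB H^2\lesssim MY,\qquad\iint_\cB H^{3/2}\lesssim\sqrt M\,Y .
\end{equation}
For the term $|v|^2$ in $H$, the first bound follows from Lemma~\ref{app}, summed over unit cubes. The second then follows from the Cauchy-Schwarz inequality.

For the pressure, write $P=P_1+P_2$ with $P_2=e^\Delta P$. The operator sending $v\otimes v$ to $P_1$ is $\int_0^1\partial_i\partial_je^{\tau\Delta}d\tau$. It is bounded on $L^{3/2}$ and on $L^2$, and its kernel is $O(e^{-|x|})$ for $|x|\ge1$. Hence $P_1$ obeys the same bounds on boxes as $|v|^2$.

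The kernel giving $P_2$ is $O(\langle x\rangle^{-3})$, so that
$$
|P_2(x)|\lesssim\sum_{k\ge0}2^{-3k}\int_{B(x,2^k)}|v|^2\lesssim M .
$$
Integrate this sum over $B$. If $2^k\le A$, the $k$-th term gives at most $C2^{-k}$ times the integral of $|v|^2$ over $C2^k$ translates of $B$, which is $\lesssim\cE_*$. The other terms give $\lesssim\sum_{2^k>A}A^2M4^{-k}\lesssim M$. Thus $\int_B|P_2|\lesssim\ell\cE_*$. Together with $|P_2|\lesssim M$, this proves \eqref{box}.

\smallskip
{\it Step 2: the energy inequality in a layer.} Fix $(t_0,x,s_0)$ and let $s(t)=(s_0^2+t_0-t)^{1/2}$. Then $\Phi_{s(t)}$ solves the backward heat equation. If $\rho(t)$ is nonincreasing and $W=W_{s(t),\rho(t)}$, then \eqref{lei} gives
\begin{equation}\label{layer}
\frac d{dt}\int W|v|^2+2\int W|\nabla v|^2\le\frac C{\rho^2}\int W|v|^2+\frac1\rho\int WH|v|+\int|\partial_3W|\,H|v^3| .
\end{equation}
Take $\rho=As(t)$, and integrate over the times for which $1\le s(t)\le2$. The weights $W$ and $|\partial_3W|$ are then bounded by combinations of indicator functions of boxes, with summable coefficients. By \eqref{S}, $\iint_\cB|v^3|^2\lesssim K^2A^{2-4/p}$. By \eqref{box} and the Cauchy-Schwarz inequality, the right-hand side of \eqref{layer} has integral
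$$
\lesssim A^{-2}\cE_*+A^{-1}\sqrt{MY\cE_*}+KA^{1-2/p}\sqrt{MY}\lesssim M^{-1/20}\sqrt{Y\cE_*}\,.
$$
For the last inequality we used that $1-2/p\le0.34$, whence $A^{1-2/p}\sqrt{M/\cE_*}\le M^{-0.06}$, and that $M$ is large in terms of $K$.

With $s_0=1$ this yields $\cD_*\lesssim\cE_*+M^{-1/20}\sqrt{Y\cE_*}$. Hence $\cD_*\lesssim\cE_*$ and $Y\lesssim\ell\cE_*$. By scaling, each dyadic range of values of $s(t)$ contributes at most $C\ell^{1/2}M^{-1/20}\cE_*$ to the integral of the right-hand side of \eqref{layer}.

\smallskip
{\it Step 3: an almost extremal layer has little dissipation.} Choose $(t_0,x,s_0)$ with
$$
\cE(t_0,x,s_0,As_0)\ge(1-M^{-1/20})\cE_* .
$$
Let $s_1=M^{1/20+2\gamma}s_0$ and $t_1=t_0+s_0^2-s_1^2$. There are $O(\ell)$ dyadic ranges between $s_0$ and $s_1$.

If $t_1$ were negative, \eqref{layer} on $[0,t_0]$ and \eqref{trivial} would give $\cE_*\lesssim\|v_0\|_{H^1}^2+\ell^2M^{-1/20}\cE_*$. This is false for large $M$. So $t_1\ge0$. As $\int W|v|^2\le\cE_*$ at time $t_1$, \eqref{layer} gives
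\begin{equation}\label{small}
\int_{t_1}^{t_0}\!\!\int W|\nabla v|^2\lesssim\ell^2M^{-1/20}\cE_*,\qquad\hbox{where }W=W_{s(t),As(t)} .
\end{equation}

\smallskip
{\it Step 4: conclusion.} We use \eqref{layer} once more on $[t_1,t_0]$, now with the constant radius $\rho=As_0$. The new weight and its vertical derivative are bounded by $W$ and $|\partial_3W|$ respectively. Moreover $\rho/s(t)\ge M^{1/2-2\gamma}$.

By \eqref{trivial}, the weighted energy at time $t_1$ is $\lesssim M^{3/2-2\gamma}\le M^{-\gamma}\cE_*$. The first and third terms on the right of \eqref{layer} contribute $\lesssim\ell^2M^{-1/20}\cE_*$, as in Step~2. To bound the second term on a dyadic range, we rescale so that $1\le s(t)\le2$. It is then at most $M^{-1/2+2\gamma}\iint WH|v|$.

Let $L=M^{3/140}$. Let $v_\flat(t,x'_\h)$ be the mean, over the disc of center $x'_\h$ and radius $L$, of the vertical average $\int\Phi_s(x_3'-x_3)\,v\,dx_3'$. Set $v_\sharp=v-v_\flat$. The horizontal factor of $W$ is constant on such discs, up to a bounded factor. Jensen's inequality and \eqref{trivial} give
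$$
|v_\flat|^2\lesssim M/L,\qquad\int W|v_\flat|^2\lesssim\cE_* .
$$
The Poincar\'e inequality for the Gaussian measure, and the usual bound on horizontal translations, give
$$
\int W|v_\sharp|^2\lesssim L^2\int W|\nabla v|^2 .
$$
By H\"older's inequality, \eqref{box} and \eqref{small}, we obtain
\begin{align*}
\iint WH|v|&\lesssim\bigl(\sqrt M\,\ell\cE_*\bigr)^{2/3}\bigl(\cE_*\sqrt{M/L}\bigr)^{1/3}+\bigl(M\ell\cE_*\bigr)^{1/2}L\,\bigl(\ell^2M^{-1/20}\cE_*\bigr)^{1/2}\\
&\lesssim\ell^2M^{1/2-1/280}\cE_* .
\end{align*}
Summing over the dyadic ranges, we arrive at
$$
(1-M^{-1/20})\cE_*\lesssim\bigl(M^{-\gamma}+\ell^2M^{-1/20}+\ell^3M^{2\gamma-1/280}\bigr)\cE_* .
$$
Since $2\gamma<1/280$, this is impossible for large $M$. The lemma is proved.
\end{proof}

\appendix
\section{}

The following is a local form of the refined Sobolev inequality of P.~G\'erard, Y.~Meyer and F.~Oru \cite{GMO}. We recall its proof.

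\begin{lemme}\label{app}
Let $u$ be in $H^1(\R^3)$, with $\int_{B(y,\rho)}|u|^2\le2M\rho$ for all $y$ and $\rho$. If $\mathsf q$ is a unit cube and $2\mathsf q$ is the concentric cube of side $2$, then
$$
\int_{\mathsf q}|u|^4\lesssim M\int_{2\mathsf q}\bigl(|\nabla u|^2+|u|^2\bigr).
$$
\end{lemme}

\begin{proof}
Let $f=\chi u$, where $0\le\chi\le1$ is a smooth cutoff supported in $2\mathsf q$ and equal to $1$ on $\mathsf q$. Then $|e^{\tau\Delta}f|^2\le e^{\tau\Delta}|u|^2\le CM/\tau$. For $\mu>0$ put $\tau_\mu=4CM/\mu^2$, so that $|e^{\tau_\mu\Delta}f|\le\mu/2$. By Chebyshev's inequality, $|\{|f|>\mu\}|\le4\mu^{-2}\|f-e^{\tau_\mu\Delta}f\|_{L^2}^2$. Hence
$$
\|f\|_{L^4}^4\lesssim\int_{\R^3}\int_0^\infty\mu\bigl(1-e^{-\tau_\mu|\xi|^2}\bigr)^2d\mu\,|\widehat f(\xi)|^2d\xi\lesssim M\|\nabla f\|_{L^2}^2 .\qedhere
$$
\end{proof}

\end{document}
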